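\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expec}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Light}{\mathbb{L}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Two point concentration of the maximum degree in random minimum spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
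Let $T$ be the minimum spanning tree of a connected graph on $n$ vertices with independent uniform edge weights. We prove that the maximum degree of $T$ is concentrated on two consecutive integers whenever its expectation is much larger than the expected degree of every single vertex. We deduce two point concentration for all vertex-transitive graphs and all regular expanders. For the complete graph the two values are those of the maximum load when $\pi^2n/6$ balls are thrown into $n$ bins.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

\subsection{Motivation}
Give the edges of a connected graph $G$ on $n\geq 2$ vertices independent weights with a common continuous distribution. The spanning tree of least total weight is the \emph{random minimum spanning tree} $T=T(G)$. Its law does not depend on the weight distribution. For the complete graph $K_n$ this tree is well understood in many respects. Frieze \cite{frieze} showed that its weight tends to $\zeta(3)$ if the edge weights are uniform on $[0,1]$. Its diameter has order $n^{1/3}$ \cite{ABR}, and it has both a local limit \cite{AB} and a scaling limit \cite{ABGM}.

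Our subject is the maximum degree $\Delta(T)$. In several classical models this parameter is almost deterministic: with probability tending to one as $n\to\infty$ (\emph{whp}) it equals one of two consecutive integers. Bollob\'as \cite{bollobas} proved this for sparse binomial random graphs. For uniform random trees, Moon \cite{moon} found the first order $\log n/\log\log n$, and Carr, Goh, and Schmutz sharpened his result as follows.

\begin{thm}[{\cite{CGS}}]\label{thm:CGS}
There is a sequence $K=K(n)$ of integers such that whp a uniformly chosen spanning tree of $K_n$ has maximum degree $K$ or $K+1$.
\end{thm}

Is the same true for the minimum spanning tree? In a uniform tree the Pr\"ufer code turns degrees into the loads of a balls-into-bins experiment. No such description is available for the minimum spanning tree. Moreover, in a general graph two of its edges can be positively correlated \cite{LPS}, which never happens for uniform spanning trees.

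The known results concern the degree of a typical vertex. Aldous \cite{aldous} determined its limit law for $K_n$, and the same limit arises for all regular graphs of growing degree \cite{NT}. Tang and Zhang \cite{TZ} showed that this law has second moment $10-4\zeta(3)$. Gupta proved that the edges of $T(K_n)$ are pairwise negatively correlated, and gave a universal multiplicative bound on correlations in arbitrary graphs (see \cite[Section 1.1]{TZ}). The closest earlier work is that of Makowiec \cite{makowiec}. He showed that for fixed $k$ the $k$-th factorial moment of the degree in $T(K_n)$ converges as $n\to\infty$, and that the limit is $(1+o(1))\zeta(2)^k$ as $k\to\infty$. These results do not reach events of probability about $1/n$, and to our knowledge the maximum degree has not been determined even for $K_n$. We answer the question affirmatively for $K_n$ and, more generally, for every vertex-transitive graph (see Corollary~\ref{cor:main}).

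\subsection{Main results}
All graphs $G$ are finite, simple, and connected. We write $D_v$ for the degree of the vertex $v$ in $T(G)$. Our statements involve the following two quantities.

\begin{definition}\label{def:mu}
We set $\mu_v:=\expec{D_v}$ and $\mu=\mu(G):=\max_v\mu_v$. Furthermore, $\nu=\nu(n)$ denotes the unique solution $x\geq 2$ of
\[
\Gamma(x+1)=n\,\zeta(2)^x,\qquad\text{where }\zeta(2)=\pi^2/6.
\]
\end{definition}

The first theorem holds for every graph. It compares the largest expected degree with the expected largest degree.

\begin{thm}\label{thm:general}
For every graph $G$ there is an integer $K$ such that $T=T(G)$ satisfies
\[
\prob{\Delta(T)\notin\{K,K+1\}}\leq 10^4\sqrt{\frac{\mu(G)}{\expec{\Delta(T)}}}.
\]
\end{thm}

Some dependence on $\mu$ is unavoidable. In $T(K_{2,n-2})$ the two vertices of the small class have degrees $1+Y$ and $n-2-Y$ with $Y\sim\operatorname{Bin}(n-3,1/2)$, so the maximum degree fluctuates on the scale $\sqrt n$.

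For regular graphs with bounded $\mu$ we obtain concentration whatever the degree is.

\begin{thm}\label{thm:regular}
Let $G=G(n)$ be a $d$-regular graph on $n$ vertices, where $d=d(n)$ is arbitrary, and assume $\mu(G)=O(1)$. Then there is an integer $K=K(n)$ such that whp $\Delta(T)\in\{K,K+1\}$. Moreover, whp
\[
\Delta(T)=(1+o(1))\min\left\{d,\frac{\log n}{\log\log n}\right\}.
\]
\end{thm}

If the degree is large, for instance at least a small power of $n$, then the two values do not depend on the graph.

\begin{thm}\label{thm:explicit}
Let $G$ be as in Theorem~\ref{thm:regular}, assume $\log d\cdot\log\log n/\log n\to\infty$, and let $\varepsilon>0$. Then whp
\[
\lfloor\nu(n)-\varepsilon\rfloor\leq\Delta(T)\leq\lfloor\nu(n)+\varepsilon\rfloor .
\]
\end{thm}

By a theorem of Kang and Missethan \cite[Theorem 4.1]{KM} and Stirling's formula, the same bounds hold whp for the maximum load of $\lfloor\pi^2n/6\rfloor$ balls in $n$ bins.

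For $h>0$, call a $d$-regular graph on $n$ vertices an \emph{$h$-expander} if at least $hd|A|$ edges leave every set $A$ of at most $hn$ vertices. For a suitable constant $h$, this covers the usual families of expanders and all regular graphs of degree linear in $n$.

\begin{coro}\label{cor:main}
Let $h>0$ be fixed and let $G=G(n)$ be vertex-transitive or an $h$-expander. Then $\mu(G)=O(1)$, and hence $\Delta(T)$ is concentrated on two consecutive values. For $G=K_n$ these can be taken to be $\lfloor\nu(n)-1/2\rfloor$ and $\lfloor\nu(n)+1/2\rfloor$.
\end{coro}

Regularity alone does not bound $\mu$, but it does limit the number of vertices of large degree. Nachmias and Peres \cite{NP} asked whether the mean square degree of the \emph{uniform} spanning tree is bounded over all regular graphs. Tang and Zhang \cite{TZ} proved that it is, with sharp constant $6$. Our last result is the counterpart for the minimum spanning tree.

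\begin{thm}\label{thm:second}
For $d\geq 2$ let $\sigma_d$ be the supremum of $\frac1n\sum_v\expec{D_v^2}$ over all $d$-regular graphs. Then $\sup_d\sigma_d<\infty$ and $\limsup_{d\to\infty}\sigma_d=11-4\zeta(3)$.
\end{thm}

\subsection{Key techniques}
We realise the edge weights by a Poisson process, so that edges can be inserted and deleted at a known price. The degree of one vertex is studied with two classical devices. One is the equivalence of \emph{directed and undirected percolation} (see McDiarmid \cite{mcdiarmid}). The other is the \emph{superposition} of independent copies, familiar from the work of Bollob\'as and Thomason \cite{BT} on thresholds. To pass from one vertex to the maximum we bound a variance by showing that the relevant discrete derivatives are \emph{sensitive to noise}. The general link between such sensitivity and small variance is developed in Chatterjee's book \cite{chatterjee}. In our case the sensitivity comes from the exchange property of spanning trees.

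\subsection{Outline of the paper}
Section~\ref{sec:prelim} sets up the Poisson model and collects standard tools, and Section~\ref{sec:strategy} explains the plan. We treat a single vertex in Section~\ref{sec:single} and the number of vertices of large degree in Section~\ref{sec:count}. Section~\ref{sec:regular} contains the estimates that need regularity. The results stated above are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} lists some questions. Appendix~\ref{app} supplies the facts on branching processes.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Poisson model}
Let $\X:=E(G)\times(0,\infty)$, and let $\mathrm{d}z$ be the product of counting measure and Lebesgue measure. We regard a \emph{point} $z=(e,t)\in\X$ as a copy of the edge $e$ with weight $t$. The set of points \emph{at} a vertex $v$, that is, of those with $v\in e$, is $\X_v$.

Let $\omega$ be a Poisson process on $\X$ with intensity $\mathrm{d}z$, and let $T(\omega)\subseteq\omega$ be the minimum spanning tree of this weighted multigraph. Only the lightest copy of each edge $e$ can be used, and the weights $w_e$ of these copies are independent exponential variables of mean one. Hence $T(\omega)$ has the law of $T(G)$. We ignore the null sets on which two weights coincide.

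We write $\omega+z$ and $\omega-z$ for the result of adding and removing a point, and use the same notation for tuples and sets of points. The graph formed by the points of weight less than $t$ is $\omega_{<t}$, and $C_u(t)$ is the vertex set of the component of $u$ in $\omega_{<t}$. Finally, $(x)_k:=x(x-1)\cdots(x-k+1)$.

\subsection{Exchange properties}
By Kruskal's algorithm, a point $(e,t)\in\omega$ lies in $T(\omega)$ if and only if the ends of $e$ are in different components of $\omega_{<t}$. Moreover, each component of $\omega_{<t}$ is spanned by a subtree of $T(\omega)$. We use two standard consequences.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} A point of $T(\omega)$ stays in the tree when other points are removed from $\omega$.
\item\label{T2} If $z=(e,t)$, then $T(\omega+z)$ equals $T(\omega)$ or $T(\omega)+z-b$, where $b$ is the heaviest point on the path in $T(\omega)$ between the ends of $e$.
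\end{enumerate}
For $s\geq 1$, call a point $(e,t)\in T(\omega)$ \emph{$s$-major} if both components of $\omega_{<t}$ that it joins have more than $s$ vertices.
\begin{enumerate}[label=(T\arabic*),start=3]
\item\label{T3} There are at most $n/s$ points that are $s$-major.
\end{enumerate}
Indeed, follow the number of components with more than $s$ vertices as $t$ grows. Each $s$-major point lowers it by one. It rises only when such a component is formed from two components with at most $s$ vertices each. The components formed in this way are disjoint, so there are at most $n/s$ of them.

\subsection{Identities for Poisson processes}
Let $\eta$ be a Poisson process on $\X$ with intensity $\rho\dd z$ and let $f\geq 0$ be measurable. The \emph{Mecke formula} \cite[Theorem 4.4]{LP} states that
\begin{equation}\label{eq:mecke}
\mathbb{E}\Big[\sum_{\z}f(\z,\eta-\z)\Big]=\rho^k\int_{\X^k}\expec{f(\z,\eta)}\dd\z ,
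\end{equation}
where the sum runs over all $k$-tuples of distinct points of $\eta$.

For a function $F$ of $\omega$ put $\nabla_zF(\omega):=F(\omega+z)-F(\omega)$. For $\rho\in(0,1)$ we form $\omega^\rho$ in two steps. First, each point of $\omega$ is deleted independently with probability $\rho$. Then an independent Poisson process of intensity $\rho\dd z$ is added, whose points we call \emph{fresh}. Thus $\omega^\rho$ has the law of $\omega$. Given $\omega^\rho$, its points are fresh independently with probability $\rho$.

\begin{thm}[{\cite[Theorem 20.2]{LP}}]\label{thm:cov}
If $F$ is bounded and $\int\expec{(\nabla_zF)^2}\dd z<\infty$, then
\[
\Var F=\int_0^1\int_{\X}\expec{\nabla_zF(\omega)\,\nabla_zF(\omega^\rho)}\dd z\dd\rho .
\]
\end{thm}

\subsection{Branching processes}
Let $\varphi(\tau)$ be the extinction probability of a Galton--Watson process with Poisson offspring of mean $\tau$, and let $\theta:=1-\varphi$. The function $\varphi$ is non-increasing and equals one on $[0,1]$. The next two lemmas are of a standard kind and are proved in Appendix~\ref{app}.

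\begin{lem}\label{lem:phi}
We have $\int_0^\infty\varphi(\tau)\dd\tau=\int_0^\infty\tau\varphi(\tau)\dd\tau=\zeta(2)$.
\end{lem}

For $u\neq v$ let $C^v_u(t)$ be the vertex set of the component of $u$ in the graph obtained from $\omega_{<t}$ by deleting $v$.

\begin{lem}\label{lem:coupling}
Let $G$ be $d$-regular, let $u_1,\ldots,u_k$ be distinct neighbours of $v$, and let $t_1,\ldots,t_k>0$ and $s\in\N$. Then $\omega$ can be coupled with independent Bernoulli variables $\xi_i$ of mean $\varphi(dt_i)$ so that, with probability $1-O(k^2s^2/d+k/\sqrt s)$, the following holds for all $i$.
\begin{enumerate}
\item If $\xi_i=1$, then $|C_{u_i}(t_i)|\leq s$, and $C_{u_i}(t_i)$ contains neither $v$ nor any $u_j$ with $j\neq i$.
\item If $\xi_i=0$, then $|C^v_{u_i}(t_i)|>s$.
\end{enumerate}
The implicit constant is absolute.
\end{lem}

\section{Proof strategy}\label{sec:strategy}
Let
\[
\lambda_k:=\sum_v\prob{D_v\geq k}
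\]
be the expected number of vertices of degree at least $k$. Theorem~\ref{thm:general} rests on two estimates, valid once $k$ is a large multiple of $\mu$:
\[
\lambda_k=O(\mu/k)\,\lambda_{k-1}\qquad\text{and}\qquad\prob{\Delta(T)<k}=O(1/\lambda_k).
\]
The first says that $\lambda_k$ falls from very large to very small within two steps. The second says that a large value of $\lambda_k$ forces a vertex of degree at least $k$. Neither requires us to know $\lambda_k$, which is why we can handle arbitrary graphs.

\subsection{Light points}
We call a point \emph{light} if its weight is at most $100$ times the probability that its edge lies in $T$. The light points at $v$ have measure $100\mu_v$. The main step is to show that, conditioned on the rare event $D_v\geq k$, the tree usually has at least $k/2$ light points at $v$. There are then at least $k/2$ ways of deleting a light point, whereas inserting one has price $100\mu_v$. This gives the first estimate.

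\subsection{Sensitivity to noise}
The Poincar\'e inequality only yields $\prob{\Delta(T)<k}=O(k/\lambda_k)$, which would leave three values. To remove the factor $k$, suppose that a point $z$ affects a vertex of large degree in $\omega^\rho$. By \ref{T2} this vertex is one of four candidates. Typically the tree has at least about $\rho k/2$ fresh light points there, although only $O(\rho\mu)$ are expected at the candidates. Consequently only $\rho=O(1/k)$ contributes significantly in Theorem~\ref{thm:cov}.

\section{The degree of a single vertex}\label{sec:single}
In this section $G$ is arbitrary and $v$ is a fixed vertex. For a tuple $\z\in\X_v^k$ with entries $z_i=(vu_i,t_i)$ we put
\[
q(\z):=\prob{\z\subseteq T(\omega+\z)}.
\]
By \eqref{eq:mecke}, the factorial moments of $D_v$ are
\[
a_k=a_k(v):=\expec{(D_v)_k}=\int_{\X_v^k}q(\z)\dd\z .
\]
For a single point $(e,t)$ we write $q_e(t)$. This is the probability that the ends of $e$ lie in different components of $\omega_{<t}$. The probability that a copy of $e$ belongs to $T(\omega)$ is $p_e:=\int_0^\infty q_e(t)\dd t>0$, and $\mu_v=\sum_{e\ni v}p_e\geq 1$.

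We first decouple the branches at $v$, at the price of halving the weights.

\begin{lem}\label{lem:product}
For all $\z\in\X_v^k$ and $s\geq 1$,
\[
\prob{\z\subseteq T(\omega+\z)\text{ and }|C_{u_i}(t_i)|\leq s\text{ for all }i}\leq\prod_{i=1}^k\prob{v\notin C_{u_i}(t_i/2),\ |C_{u_i}(t_i/2)|\leq s}.
\]
In particular, $q(\z)\leq\prod_iq_{vu_i}(t_i/2)$ and $a_k\leq(2\mu_v)^k$.
\end{lem}

\begin{proof}
Orient the points of $\omega$ independently and uniformly, and let $\omega(x)$ be the set of points directed away from the vertex $x$. The processes $\omega(x)$ are independent. Let $R_i\subseteq C_{u_i}(t_i)$ be the set of vertices reachable from $u_i$ along directed points of weight less than $t_i$. The event $R_i=A$ depends only on the processes $\omega(x)$ with $x\in A$.

A search for $R_i$ that only tests edges leading to unreached vertices tests each edge at most once. Each test succeeds independently with probability $1-\ee^{-t_i/2}$. The same is true of the search for $C_{u_i}(t_i/2)$, so these two sets have the same law.

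Suppose that $\z\subseteq T':=T(\omega+\z)$. The component of $u_i$ in $(\omega+\z)_{<t_i}$ avoids $v$ and is spanned by a subtree of $T'$. Hence $R_i$ lies in the component of $T'-v$ that contains $u_i$. These $k$ components are distinct, because $T'$ has no cycle. The probability in the statement is therefore at most
\[
\sum\prob{R_1=A_1,\ldots,R_k=A_k}=\sum\prod_{i=1}^k\prob{R_i=A_i},
\]
where the sums run over pairwise disjoint sets $A_1,\ldots,A_k$ that avoid $v$ and have size at most $s$. Dropping the disjointness on the right gives the inequality. The remaining claims follow by taking $s=n$ and integrating.
\end{proof}

For $\alpha>0$ let $\alpha\z$ be the tuple obtained by multiplying all weights in $\z$ by $\alpha$.

\begin{lem}\label{lem:scaling}
For all $m\in\N$ we have $q(m\z)\leq q(\z)^m$. Moreover, $q_e(t)\leq\exp\left(1-t/(3p_e)\right)$ for all $e$ and $t$.
\end{lem}

\begin{proof}
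Dividing all weights by $m$ turns $\omega$ into the union of $m$ independent copies $\omega_1,\ldots,\omega_m$ of $\omega$. So $q(m\z)$ is the probability that $\z\subseteq T(\omega_1+\dots+\omega_m+\z)$. By \ref{T1} this event implies $\z\subseteq T(\omega_j+\z)$ for every $j$, which proves the first claim.

Since $q_e$ is non-increasing with integral $p_e$, we have $q_e(3p_e)\leq 1/3$. Hence $q_e(t)\leq 3^{-\lfloor t/(3p_e)\rfloor}$, and the second claim follows.
\end{proof}

\begin{definition}
The \emph{cost} of a point $z=(e,t)$ is $c(z):=t/p_e$, and the cost $c(\z)$ of a tuple is the sum of the costs of its entries. A point is \emph{light} if its cost is at most $100$, and a $k$-tuple is \emph{cheap} if its cost is at most $50k$. We write $\Light_v$ for the set of light points in $\X_v$, and $L_v:=|T(\omega)\cap\Light_v|$.
\end{definition}

At least half of the entries of a cheap tuple are light. The map $c$ sends the measure on $\X_v$ to $\mu_v$ times Lebesgue measure. Thus
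\begin{equation}\label{eq:volume}
\int_{\Light_v}\mathrm{d}z=100\mu_v\qquad\text{and}\qquad\int_{\X_v^m}\ind\{c(\z)\leq x\}\dd\z=\frac{(\mu_vx)^m}{m!}.
\end{equation}
The next lemma shows that cheap tuples account for almost all of $a_k$. It is essential that the error is relative to $a_k$, which may be extremely small.

\begin{lem}\label{lem:cheap}
For every $k\geq 1$,
\[
\int_{\X_v^k}\ind\{c(\z)>50k\}\,q(\z)\dd\z\leq 16^{-k}a_k\qquad\text{and}\qquad a_{k+1}\leq 250\mu_va_k.
\]
\end{lem}

\begin{proof}
We bound $q(\z)^{1/2}$ in two ways. Lemma~\ref{lem:scaling} gives $q(\z)^{1/2}\leq q(\z/2)$. Lemmas~\ref{lem:product} and~\ref{lem:scaling} together give $q(\z)^{1/2}\leq\exp(k/2-c(\z)/12)$. We multiply these bounds and use $\int q(\z/2)\dd\z=2^ka_k$. The integral in the statement is then at most
\[
\left(2\exp(1/2-50/12)\right)^ka_k\leq 16^{-k}a_k.
\]

Now apply this to $(k+1)$-tuples. By \ref{T1}, $q$ does not decrease when an entry is omitted. Using symmetry and \eqref{eq:volume} we get
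\[
\frac{15}{16}a_{k+1}\leq\int_{\X_v^{k+1}}\ind\{\z\text{ is cheap}\}\,q(\z)\dd\z\leq 2\int_{\X_v^k\times\Light_v}q(\z)\dd\z\leq 200\mu_va_k.\qedhere
\]
\end{proof}

We can now show that the tail of $D_v$ decreases like a Poisson tail at every single step.

\begin{thm}\label{thm:single}
For every graph $G$, every vertex $v$, and every $k\geq 1$ the following hold.
\begin{enumerate}
\item\label{single:light} If $k\geq 500\mu_v$, then $\prob{D_v\geq k,\ L_v\geq k/2}\geq\frac34\prob{D_v\geq k}$.
\item\label{single:ratio} $\prob{D_v\geq k}\leq\frac{500\mu_v}{k}\,\prob{D_v\geq k-1}$.
\item\label{single:moment} $\ee^{-500\mu_v}a_k/k!\leq\prob{D_v\geq k}\leq a_k/k!$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k\geq 500\mu_v$. By Lemma~\ref{lem:cheap},
\[
\expec{(D_v)_k\ind\{D_v>2k\}}\leq a_{k+1}/k\leq a_k/2 .
\]
Hence $a_k/k!\leq 2\binom{2k}{k}\prob{D_v\geq k}\leq 4^k\prob{D_v\geq k}$. If $D_v\geq k$ and $L_v<k/2$, then there are at least $k!$ tuples of $k$ distinct tree points at $v$, and none of them is cheap. By \eqref{eq:mecke} and Lemma~\ref{lem:cheap}, this has probability at most $16^{-k}a_k/k!\leq 4^{-k}\prob{D_v\geq k}$. This proves \ref{single:light}.

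Statement \ref{single:ratio} is trivial for $k<500\mu_v$, so let $k\geq 500\mu_v$. By \ref{T1}, removing one point lowers $D_v$ by at most one. Thus \ref{single:light}, \eqref{eq:mecke}, and \eqref{eq:volume} give
\[
\frac k2\cdot\frac34\,\prob{D_v\geq k}\leq\mathbb{E}\Big[\sum_{z\in\omega\cap\Light_v}\ind\{D_v(\omega-z)\geq k-1\}\Big]=100\mu_v\,\prob{D_v\geq k-1},
\]
which implies \ref{single:ratio}.

The upper bound in \ref{single:moment} is Markov's inequality. For the lower bound we iterate \ref{single:ratio}:
\[
\frac{a_k}{k!}=\sum_{j\geq 0}\binom{k+j}{k}\prob{D_v=k+j}\leq\prob{D_v\geq k}\sum_{j\geq 0}\frac{(500\mu_v)^j}{j!}.\qedhere
\]
\end{proof}

\section{The number of vertices of large degree}\label{sec:count}
The graph $G$ is still arbitrary. For integers $k\geq 1$ and $0\leq\ell\leq k$ let
\[
X_{k,\ell}:=\left|\{v: D_v\geq k\text{ and }L_v\geq\ell\}\right|.
\]
We begin by bounding the total influence of the points on this variable.

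\begin{lem}\label{lem:influence}
The variable $X=X_{k,\ell}$ satisfies $|\nabla_zX|\leq 2$ and $\int_{\X}\expec{|\nabla_zX|}\dd z\leq 2k\,\expec{X}$.
\end{lem}

\begin{proof}
When $z$ is added, \ref{T2} shows that only the two ends of $z$ can start to be counted, and only the two ends of $b$ can cease to be counted. So $|\nabla_zX|\leq 2$. Also, $\nabla_{(e,t)}X=0$ for $t>w_e$, so all integrals below converge.

Suppose that $v$ is counted in $\omega$ but not in $\omega-z$. By \ref{T1}, $z$ is a tree point at $v$. Moreover, either $D_v(\omega)=k$, or $z$ is light and $L_v(\omega)=\ell$. For given $v$ this leaves at most $k$ choices of $z$. Hence \eqref{eq:mecke} yields
\[
\int\expec{(\nabla_zX)^+}\dd z=\mathbb{E}\Big[\sum_{z\in\omega}\big(X(\omega)-X(\omega-z)\big)^+\Big]\leq k\,\expec{X}.
\]
It remains to show that $\int\expec{\nabla_zX}\dd z\geq 0$, since then the negative part obeys the same bound.

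View $X$ as a function of $w=(w_e)_e$. Adding $(e,t)$ replaces $w_e$ by $t$ if $t<w_e$, and has no effect otherwise. As $\prob{w_e>t}=\ee^{-t}$ is also the density of $w_e$, we get $\int_0^\infty\expec{\nabla_{(e,t)}X}\dd t=\expec{X}-\expec{w_eX}$. The sum of these terms over all $e$ is the derivative at $\alpha=1$ of
\[
\int X(w)\prod_e\alpha\ee^{-\alpha w_e}\dd w=\expec{X(w/\alpha)}.
\]
Increasing $\alpha$ does not change the edges of the tree and keeps light points light. So this function is non-decreasing, and its derivative is non-negative.
\end{proof}

Let $\mathcal{A}_z$ be the set of configurations with $\nabla_zX\neq 0$. Theorem~\ref{thm:cov} and Lemma~\ref{lem:influence} give
\begin{equation}\label{eq:var}
\Var X\leq 4\int_0^1\int_{\X}\prob{\omega\in\mathcal{A}_z,\ \omega^\rho\in\mathcal{A}_z}\dd z\dd\rho\qquad\text{and}\qquad\int_{\X}\prob{\omega\in\mathcal{A}_z}\dd z\leq 2k\,\expec{X}.
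\end{equation}
We now show that $\mathcal{A}_z$ rarely survives noise that is much stronger than $1/k$.

\begin{lem}\label{lem:noise}
Let $k\geq 4000\mu$ and $\ell=\lceil k/2\rceil$. Then for all $z\in\X$ and $\rho\in(0,1)$,
\[
\prob{\omega\in\mathcal{A}_z,\ \omega^\rho\in\mathcal{A}_z}\leq\ee^{-\rho k/16}\,\prob{\omega\in\mathcal{A}_z}.
\]
\end{lem}

\begin{proof}
Write $z=(e,t)$. For a configuration $\eta$, let $P(\eta)$ be the path in $T(\eta)$ between the ends of $e$. Let $W(\eta)$ consist of the ends of $e$ and the ends of the heaviest point of $P(\eta)$. Put
\[
\Light(\eta):=\bigcup_{v\in W(\eta)}\Light_v\qquad\text{and}\qquad S(\eta):=\big(T(\eta)\cap\Light(\eta)\big)\setminus P(\eta).
\]
By \eqref{eq:volume}, the set $\Light(\eta)$ has measure at most $400\mu$. Let $N$ be the number of fresh points in $S(\omega^\rho)$. We estimate $N$ from both sides.

Suppose that $\eta\in\mathcal{A}_z$. By \ref{T2}, some $v\in W(\eta)$ is counted in exactly one of $\eta$ and $\eta+z$, and so $L_v(\eta)\geq\ell-1$. The path $P(\eta)$ has at most two points at $v$. Hence $|S(\eta)|\geq k/2-3$. On the event $\omega^\rho\in\mathcal{A}_z$ we therefore have
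\begin{equation}\label{eq:many}
\expec{2^{-N}\mid\omega^\rho}=(1-\rho/2)^{|S(\omega^\rho)|}\leq\exp\big(-\rho(k/4-3/2)\big).
\end{equation}

On the other hand, $2^N$ is the number of sets $J\subseteq S(\omega^\rho)$ that consist of fresh points. Such a set avoids $P(\omega^\rho)$. By \ref{T1} its removal leaves this path unchanged, and thus $J\subseteq\Light(\omega^\rho-J)$. Condition on $\omega$ and on which of its points are deleted, and apply \eqref{eq:mecke} to the fresh points. It follows that the expected number of sets $J$ of $j$ fresh points with $J\subseteq\Light(\omega^\rho-J)$ is at most $(400\mu\rho)^j/j!$. Summing over $j\geq 0$ gives
\begin{equation}\label{eq:few}
\expec{2^N\mid\omega}\leq\exp(400\mu\rho).
\end{equation}

By the Cauchy--Schwarz inequality, \eqref{eq:many}, and \eqref{eq:few},
\begin{align*}
\prob{\omega\in\mathcal{A}_z,\ \omega^\rho\in\mathcal{A}_z}&\leq\expec{\ind\{\omega\in\mathcal{A}_z\}2^N}^{1/2}\,\expec{\ind\{\omega^\rho\in\mathcal{A}_z\}2^{-N}}^{1/2}\\
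&\leq\exp\big(\rho(200\mu+3/4-k/8)\big)\,\prob{\omega\in\mathcal{A}_z}.
\end{align*}
Since $\mu\geq 1$ and $k\geq 4000\mu$, we have $200\mu+3/4\leq k/16$.
\end{proof}

\begin{thm}\label{thm:exists}
Let $G$ be a graph and let $k\geq 1$ be such that $\lambda_k>0$.
\begin{enumerate}
\item\label{exists:weak} We have $\prob{\Delta(T)<k}\leq 8k/\lambda_k$.
\item\label{exists:strong} If $k\geq 4000\mu$, then $\prob{\Delta(T)<k}\leq 200/\lambda_k$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\Delta(T)<k$, then $X=X_{k,\ell}$ vanishes. By Chebyshev's inequality this has probability at most $\Var X/\expec{X}^2$.

For \ref{exists:weak} take $\ell=0$. Then $\expec{X}=\lambda_k$, and \eqref{eq:var} gives $\Var X\leq 8k\,\expec{X}$.

For \ref{exists:strong} take $\ell=\lceil k/2\rceil$. Then $\expec{X}\geq 3\lambda_k/4$ by Theorem~\ref{thm:single}\ref{single:light}. Lemma~\ref{lem:noise} and \eqref{eq:var} give
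\[
\Var X\leq 4\cdot\frac{16}{k}\cdot 2k\,\expec{X}=128\,\expec{X}.\qedhere
\]
\end{proof}

\section{Regular graphs}\label{sec:regular}
In this section $G$ is $d$-regular. It is convenient to measure weights by $\tau=d\cdot t$. In these units the measure on $\X_v$ is the product of the uniform distribution on the neighbours of $v$ and Lebesgue measure.

\subsection{Small components}
Given $s\geq 1$, let $M_v$ be the number of $s$-major points at $v$. Expansion of small sets controls the remaining part of the degree.

\begin{lem}\label{lem:small}
Let $h>0$ and $s\geq 1$, and suppose that at least $hd|A|$ edges leave every set $A$ of at most $s$ vertices. Then $\expec{(D_v-M_v)^4}$ is bounded by a constant that depends only on $h$.
\end{lem}

\begin{proof}
Let $Y$ be the number of points $(vu,t)\in T(\omega)$ with $|C_u(t)|\leq s$. Any other tree point at $v$ that is not $s$-major raises the size of the component of $v$ from at most $s$ to more than $s$. This happens at most once, so $D_v-M_v\leq Y+1$.

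A vertex $u$ lies in at most $(\ee d)^{m-1}$ subtrees of $G$ with $m$ vertices. For $m\leq s$, such a subtree spans a component of $\omega_{<\tau/d}$ with probability at most $(\tau/d)^{m-1}\ee^{-h\tau m}$. Therefore
\[
\prob{|C_u(\tau/d)|\leq s}\leq\sum_{m\geq 1}(\ee\tau)^{m-1}\ee^{-h\tau m}\leq 2\ee^{-h\tau}
\]
for all $\tau$ above some $\tau_0=\tau_0(h)$. By \eqref{eq:mecke} and Lemma~\ref{lem:product} we obtain $\expec{(Y)_k}\leq(2\tau_0+4/h)^k$ for all $k$, and the claim follows.
\end{proof}

\subsection{Factorial moments for large degree}
We next estimate $a_k$ for growing $k$. As in the work of Aldous \cite{aldous} and Makowiec \cite{makowiec} on $K_n$, the main term is governed by the times at which the neighbours of $v$ join a large component. Lemma~\ref{lem:cheap} allows us to control the errors uniformly in $k$.

\begin{thm}\label{thm:moments}
Let $G=G(n)$ be $d$-regular with $\mu(G)=O(1)$, and let $k=k(n)$ satisfy $3\leq k=o(\log d)$. Then
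\[
\frac1n\sum_va_k(v)=\Theta\big(\zeta(2)^k\big).
\]
\end{thm}

\begin{proof}
Put $s:=\lceil d^{1/3}\rceil$, and call a set \emph{large} if it has more than $s$ vertices and \emph{small} otherwise. The error probability in Lemma~\ref{lem:coupling} is at most some $\delta=O(k^2d^{-1/6})$. We will use repeatedly that $\ee^{O(k)}=d^{o(1)}$.

\emph{Lower bound.} Let $\z\in\X_v^k$ have distinct $u_i$. If the coupling of Lemma~\ref{lem:coupling} succeeds and all $\xi_i$ equal one, then $C_{u_i}(t_i)$ is also a component of $(\omega+\z)_{<t_i}$, and it avoids $v$. Hence $q(\z)\geq\prod_i\varphi(\tau_i)-\delta$.

We integrate over $\sum_i\tau_i\leq 2k$, a region of volume $(2k)^k/k!\leq\ee^{2k}$. By Lemma~\ref{lem:phi}, $\varphi/\zeta(2)$ is a probability density with mean one. So by Markov's inequality the integral of $\prod_i\varphi(\tau_i)$ over this region is at least $\zeta(2)^k/2$. Thus, for every $v$,
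\[
a_k(v)\geq\frac{(d)_k}{d^k}\left(\frac{\zeta(2)^k}{2}-\delta\ee^{2k}\right)=\left(\frac12-o(1)\right)\zeta(2)^k.
\]

\emph{Upper bound.} Let $Z_v$ be the number of cheap $k$-tuples of distinct tree points at $v$. By Lemma~\ref{lem:cheap} we have $a_k(v)\leq 2\,\expec{Z_v}$. Call two tree points $(vu,t)$ and $(vu',t')$ with $t<t'$ a \emph{bad pair} if $C^v_u(t')$ and $C^v_{u'}(t')$ are both large. Let $\mathcal{B}_v$ be the event that there is a bad pair at $v$. The heavier point of a bad pair is $s$-major, so \ref{T3} gives $\sum_v\prob{\mathcal{B}_v}\leq 2n/s$.

Suppose first that $\mathcal{B}_v$ holds, and fix a bad pair. Take a tuple counted by $Z_v$ and omit the entries that belong to this pair. The remaining tuple $\y$ has cost at most $50k$, and each $\y$ arises from at most $k^2$ tuples. The sets $C^v_u(t)$ do not depend on the points at $v$. Together with \ref{T1} this shows that $\mathcal{B}_v$ still holds for $\omega-\y$. We apply \eqref{eq:mecke} and \eqref{eq:volume} and sum over the length of $\y$, which gives
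\begin{equation}\label{eq:bad}
\frac1n\sum_v\expec{Z_v\ind_{\mathcal{B}_v}}\leq\frac{k^2\ee^{50\mu k}}{n}\sum_v\prob{\mathcal{B}_v}=o(1).
\end{equation}

Suppose now that $\mathcal{B}_v$ fails. Then every tuple $\z$ counted by $Z_v$ has distinct $u_i$ and satisfies one of the following conditions:
\begin{itemize}
\item $C^v_{u_j}(t_j)$ is small for all $j$;
\item for some $i$ the set $C^v_{u_i}(t_i)$ is large, and $C^v_{u_j}(\max\{t_i,t_j\})$ is small for all $j\neq i$.
\end{itemize}
Indeed, if $C^v_{u_i}(t_i)$ and $C^v_{u_j}(\max\{t_i,t_j\})$ are both large, then $z_i$ and $z_j$ form a bad pair. These $k+1$ events do not depend on the points at $v$. We apply \eqref{eq:mecke}, estimate the probability of each event by Lemma~\ref{lem:coupling}, and integrate the error $\delta$ over the cheap tuples by \eqref{eq:volume}. This yields
\begin{equation}\label{eq:good}
\expec{Z_v(1-\ind_{\mathcal{B}_v})}\leq\zeta(2)^k+k\int_0^\infty\theta(\tau)\psi(\tau)^{k-1}\dd\tau+(k+1)\delta\ee^{50\mu k},
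\end{equation}
where $\psi(\tau):=\int_0^\infty\varphi(\max\{\tau,x\})\dd x$. The last term is $o(1)$.

For $x\leq 1$ we have $\varphi(x)-\varphi(\max\{\tau,x\})=\theta(\tau)$, and for $x>1$ this difference is non-negative. Hence $\psi\leq\zeta(2)-\theta\leq\zeta(2)\ee^{-\theta/2}$, and therefore
\[
\theta\psi^{k-2}\leq\zeta(2)^{k-2}\,\theta\ee^{-(k-2)\theta/2}\leq\frac{\zeta(2)^{k-2}}{k-2}.
\]
Moreover, $\int\psi=2\int\tau\varphi(\tau)\dd\tau=2\zeta(2)$. So the middle term in \eqref{eq:good} is $O(\zeta(2)^k)$. Together with \eqref{eq:bad} this completes the proof.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}
Markov's inequality and Theorem~\ref{thm:single}\ref{single:ratio} show that for every graph and every $k\geq 1$,
\begin{equation}\label{eq:lambda}
\prob{\Delta(T)\geq k}\leq\lambda_k\leq\frac{500\mu}{k}\,\lambda_{k-1}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:general}}
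Put $m:=\expec{\Delta(T)}$. We may assume $m>10^4\mu$, as the bound is trivial otherwise. Let $\kappa$ be the largest $k$ with $\lambda_k\geq 1$, and let $k_0:=\max\{\kappa,\lceil 1000\mu\rceil\}$. By \eqref{eq:lambda} we have $\lambda_{k_0+j}\leq 2^{1-j}$ for all $j\geq 1$, and so $m\leq k_0+2$. This forces $k_0=\kappa$. Hence $\kappa\geq m/2$ and $\kappa-1\geq 4000\mu$.

Set $r:=\kappa/(500\mu)\geq m/(1000\mu)>1$. By \eqref{eq:lambda},
\[
\lambda_{\kappa-1}\geq r,\qquad\lambda_{\kappa+1}\leq\lambda_\kappa/r,\qquad\text{and}\qquad\lambda_{\kappa+2}\leq 1/r.
\]
Choose $K=\kappa$ if $\lambda_\kappa\geq\sqrt r$, and $K=\kappa-1$ otherwise. In both cases $\lambda_K\geq\sqrt r$ and $\lambda_{K+2}\leq 1/\sqrt r$. Theorem~\ref{thm:exists}\ref{exists:strong} and \eqref{eq:lambda} now give
\[
\prob{\Delta(T)\notin\{K,K+1\}}\leq 201/\sqrt r\leq 10^4\sqrt{\mu/m},
\]
as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:regular}}
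Write $\beta:=\log n/\log\log n$ and fix $\varepsilon\in(0,1)$. By Lemma~\ref{lem:product} we have $\lambda_k\leq n(2\mu)^k/k!$, which tends to zero for $k=\lceil(1+\varepsilon)\beta\rceil$. Thus whp $\Delta(T)\leq\min\{d,(1+\varepsilon)\beta\}$.

For the lower bound let $k:=\min\{d,\lfloor(1-\varepsilon)\beta\rfloor\}$, and let $\z\in\X_v^k$ have distinct $u_i$. If each $u_i$ is isolated in $\omega_{<t_i}$, then $\z\subseteq T(\omega+\z)$. Hence $q(\z)\geq\exp(-d\sum_it_i)$, and so $a_k(v)\geq(d)_k/d^k\geq k!/k^k$. By Theorem~\ref{thm:single}\ref{single:moment},
\[
\lambda_k\geq\ee^{-500\mu}\,n\,k^{-k}=\Omega(n^\varepsilon).
\]
Theorem~\ref{thm:exists}\ref{exists:weak} shows that whp $\Delta(T)\geq k$. This proves the asymptotic formula.

Finally take $\varepsilon=1/2$. Along those $n$ for which $d\leq\beta/2$ we have whp $\Delta(T)=d$, and we set $K=d$. Along the other $n$ we have $\expec{\Delta(T)}\to\infty$, and we take $K$ from Theorem~\ref{thm:general}. \qed

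\subsection{Proof of Theorem~\ref{thm:explicit}}
The function $g(x):=\log\Gamma(x+1)-x\log\zeta(2)$ is strictly increasing on $[2,\infty)$, with $g(2)<0$ and $g'(x)\to\infty$ as $x\to\infty$. So the equation $g(\nu)=\log n$ defines $\nu$ uniquely, and Stirling's formula gives $\nu=(1+o(1))\log n/\log\log n$. By assumption, $\nu=o(\log d)$.

For integers $k=\nu+O(1)$, Theorems~\ref{thm:single}\ref{single:moment} and~\ref{thm:moments} therefore yield
\[
\lambda_k=\Theta\big(n\zeta(2)^k/k!\big)=\Theta\big(\ee^{g(\nu)-g(k)}\big).
\]
This tends to infinity for $k=\lfloor\nu-\varepsilon\rfloor$ and to zero for $k=\lfloor\nu+\varepsilon\rfloor+1$. The statement follows from Theorem~\ref{thm:exists}\ref{exists:strong} and \eqref{eq:lambda}. \qed

\subsection{Proof of Corollary~\ref{cor:main}}
In a vertex-transitive graph all $\mu_v$ are equal, so $\mu=2(n-1)/n$. For an $h$-expander we apply Lemma~\ref{lem:small} with $s=hn$. As $M_v\leq 1/h$ by \ref{T3}, we get $\mu=O(1)$. Now Theorem~\ref{thm:regular} gives the concentration, and Theorem~\ref{thm:explicit} with $\varepsilon=1/2$ gives the values for $K_n$. \qed

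\subsection{Proof of Theorem~\ref{thm:second}}
Fix $h\in(0,1/2]$ and let $s:=(1-h)d$. In a set of at most $s$ vertices, every vertex has at least $hd$ neighbours outside the set. So Lemma~\ref{lem:small} applies to every $d$-regular graph. Let $x$ be a uniformly random vertex, independent of $\omega$, and put $M:=M_x$ and $R:=D_x-M_x$. Then $\expec{R^4}$ is bounded in terms of $h$.

By \ref{T3}, the $s$-major points form a forest with $f\leq n/s$ edges. The sum $\sum_vM_v^2$ equals the sum of $M_u+M_v$ over the edges $uv$ of this forest. Root each of its trees. The parent ends contribute at most $df$, and the child ends contribute at most $\sum_vM_v=2f$. Hence
\begin{equation}\label{eq:major}
\expec{M^2}\leq\frac{d+2}{(1-h)d}\qquad\text{and}\qquad\prob{M>0}\leq\frac2s.
\end{equation}
Taking $h=1/2$ shows that $\sup_d\sigma_d<\infty$.

Now consider any sequence of regular graphs with $d\to\infty$. By \cite[Theorem 6.1]{NT}, $D_x$ converges in distribution to the limit law of Aldous. This law has second moment $10-4\zeta(3)$ by \cite[Section 3]{TZ}. By \eqref{eq:major}, $R$ has the same limit. As its fourth moment is bounded, $\expec{R^2}\to 10-4\zeta(3)$. Furthermore,
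\[
\expec{RM}\leq\big(\expec{R^4}\prob{M>0}\big)^{1/4}\,\expec{M^2}^{1/2}\to 0.
\]
Therefore $\expec{D_x^2}\leq 10-4\zeta(3)+1/(1-h)+o(1)$. Letting $h\to 0$ gives the upper bound.

For the lower bound we use the construction that Tang and Zhang \cite{TZ} gave for uniform spanning trees. For odd $d\geq 3$ there is a connected graph on $d+2$ vertices with one vertex of degree $d-1$ and all others of degree $d$: take the complement of the disjoint union of a path on three vertices and $(d-1)/2$ edges. Take $d$ copies of it and join their exceptional vertices to one new vertex. The result is $d$-regular with $n=d(d+2)+1$. All edges at the new vertex are bridges, so this vertex contributes $d^2/n\to 1$ to $\expec{D_x^2}$. By Fatou's lemma the other vertices contribute at least $10-4\zeta(3)-o(1)$. \qed

\section{Discussion}\label{sec:discussion}
Theorem~\ref{thm:general} does not need identically distributed weights. If the weights are independent and exponential with arbitrary rates $r_e>0$, then its proof applies with intensity $r_e\dd t$ on the edge $e$ and cost $c(e,t)=r_et/p_e$.

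We leave two questions open. First, we have not determined the probabilities of the two values. It is natural to expect that $\prob{\Delta(T)<k}=\exp(-\lambda_k)+o(1)$ whenever $\expec{\Delta(T)}/\mu\to\infty$. Second, Theorem~\ref{thm:explicit} needs a degree that exceeds every power of $\log n$. Does a sufficiently large power of $\log n$ suffice for vertex-transitive graphs? For the hypercube we obtain two point concentration and the first order $\log n/\log\log n$, but no explicit formula for the two values.

\appendix
\section{Branching processes}\label{app}

\subsection{Proof of Lemma~\ref{lem:phi}}
For $\tau>1$ the number $y=\varphi(\tau)\in(0,1)$ satisfies $y=\ee^{-\tau(1-y)}$. So the inverse function is $\tau(y)=\log(1/y)/(1-y)$. Integrating over $y$ instead of $\tau$, we find
\begin{align*}
\int_0^\infty\varphi(\tau)\dd\tau&=\int_0^1\tau(y)\dd y=\sum_{m\geq 1}\int_0^1y^{m-1}\log(1/y)\dd y,\\
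\int_0^\infty\tau\varphi(\tau)\dd\tau&=\frac12\int_0^1\tau(y)^2\dd y=\sum_{m\geq 1}\frac m2\int_0^1y^{m-1}\log^2(1/y)\dd y.
\end{align*}
In both sums the $m$-th term equals $1/m^2$. \qed

\subsection{Proof of Lemma~\ref{lem:coupling}}
Declare $v,u_1,\ldots,u_k$ to be \emph{seen}. For $i=1,\ldots,k$ in turn we grow a rooted tree in breadth-first order, with its root placed at $u_i$. We stop when the tree is complete or as soon as it has $s+1$ nodes.

To process a node placed at $x$, we scan the region of all points at $x$ of weight less than $t_i$, in order of increasing weight. On the part of this region that has not been scanned before we read $\omega$. On the rest we read a new independent Poisson process of the same intensity. Each point found gives a child, which is placed at the other end of its edge. That vertex then becomes seen.

The resulting trees are independent Galton--Watson trees with Poisson offspring of mean $dt_i$, stopped at $s+1$ nodes. Given the past, each child is placed at a uniformly random neighbour of the position of its parent. There are at most $ks$ children and at most $ks+k+1$ seen vertices. Hence, with probability $1-O(k^2s^2/d)$, no child is placed at a vertex that was already seen.

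Assume this event. Then no vertex is processed twice, and regions scanned earlier lie on edges leading to seen vertices. So every child comes from a point of $\omega$. The $i$-th tree is therefore a subgraph of $\omega_{<t_i}$, and the $k$ trees are disjoint and avoid $v$. If the $i$-th tree reaches $s+1$ nodes, then $|C^v_{u_i}(t_i)|>s$. If it does not, then every point of $\omega$ of weight less than $t_i$ at one of its vertices has been read. Such a point is an edge of one of the trees, and by disjointness it is an edge of the $i$-th tree. So this tree spans $C_{u_i}(t_i)$.

Finally, complete the stopped trees independently, and let $\xi_i$ indicate that the $i$-th tree is finite. A Galton--Watson tree with Poisson offspring of mean $\tau$ has exactly $m$ nodes with probability
\[
\frac1m\,\prob{\operatorname{Po}(\tau m)=m-1}=O(m^{-3/2}),
\]
uniformly in $\tau$. So the probability that some tree is finite but has more than $s$ nodes is $O(k/\sqrt s)$. Outside the two exceptional events both assertions of the lemma hold. \qed

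\end{document}
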